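# Non-Abelian Group Codes for Channel Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest rate at which cosets of subgroups of $G^n$ can be used reliably on a memoryless channel whose input alphabet is an arbitrary finite group $G$. Earlier capacity theorems assume that $G$ is Abelian, and non-Abelian group codes have been thought to be inferior. For channels in which any two inputs can be confused, we prove that nilpotent codes suffice. This gives a single-letter formula for the capacity whenever the Sylow subgroups of $G$ are Abelian. The condition is exact: for every other finite group, there is a channel on which non-Abelian codes beat all Abelian subgroups of $G^n$. The ratio can be arbitrarily large, even on the erasure channel. Over unitriangular groups we construct codes that achieve the Shannon capacity on an open set of channels where no Abelian code does. For the Heisenberg group over $\mathbb F_q$, with $q$ an odd square, we determine the capacity of every additive-noise channel of full support to within $\log q/(\sqrt q-1)$ bits. Finally, we show that Loeliger's conjecture on geometrically uniform constellations fails even when non-Abelian generating groups are allowed.

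## I. Introduction

The cost in rate of requiring a code to be a group is one of the oldest questions in information theory. Linear codes lose nothing on symmetric channels [1], [2]. Slepian [3] and Loeliger [4] considered codes built on the symmetries of a signal set, which look the same from every codeword. Group codes later became a tool in network problems, where closure under the group operation can improve the achievable rates [5], [6].

For Abelian groups the cost is well understood. Ahlswede [7] showed that it can be positive. Como and Fagnani [8] computed it for symmetric channels. Sahebi and Pradhan [9] obtained an achievable rate for arbitrary discrete memoryless channels, with one constraint for each member of a family of subgroups. A single-letter characterization of the capacity appears in [10] and is rederived in [11].

Many signal sets have non-Abelian symmetry groups, and for these no capacity theorem appears to be known. Random coding breaks down, because independently chosen codewords generate a subgroup that is far too large. Two expectations have been voiced.

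- Negative results on Hamming distance [12], [13] led to the conjecture, recorded in [14], that non-Abelian group codes are inferior to Abelian ones. For this reason [14] turns to codes that are not subgroups.
- Loeliger conjectured that group codes achieve the capacity of geometrically uniform constellations on the Gaussian channel (see [4], [8]). Como and Fagnani found a three-dimensional constellation whose Abelian generating group fails. This left the possibility that a non-Abelian generating group succeeds.

In this work we settle both questions. We first show that a group code of large minimum distance has a nilpotent subgroup of nearly the same rate. This yields the exact capacity for every group with Abelian Sylow subgroups, for example $S_3$, $A_4$ and $A_5$. We then prove that, for every other group, non-Abelian codes are strictly better on some channel. For unitriangular groups we introduce a random ensemble of non-Abelian codes that can reach the Shannon capacity. For the Heisenberg group we prove a converse that nearly matches it.

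Several ingredients come from earlier work. Our treatment of Abelian codes adapts the argument of [8]–[11] to Abelian subgroups of $G^n$ with $G$ arbitrary, and we claim no novelty when $G$ itself is Abelian. The role of commutators as an obstruction goes back to Forney [12]. We also use Randriambololona's trace construction of codes with good squares [15], Vlăduţ's idea of averaging over divisor classes [16], Kneser's theorem for codes in the form of Mirandola and Zémor [17], and a counting argument of Olshanskii [18].

Section II fixes the definitions and Section III describes two code ensembles. The results are stated in Section IV and proved in Sections V–VII. Section VIII contains examples and Section IX concludes. Three lemmas are proved in the Appendix.

## II. Preliminaries

*1) Channel Model:* The input alphabet is a finite group $G$, written multiplicatively. A memoryless channel $W$ is given by densities $W(y|x)$ with respect to a fixed measure on the output alphabet, so discrete and Gaussian channels are both covered. We call $W$ *confusable* if
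$$\beta:=\min_{x,x'}\int\min\{W(y|x),W(y|x')\}\,dy>0 .$$
For a discrete channel, this says that the zero-error capacity is zero.

The channel is *$G$-symmetric* if $G$ acts on the outputs by measure-preserving maps and $W(gy|gx)=W(y|x)$. An example is the *additive-noise channel* $Y=XN$, where $N\in G$ is independent of $X$. It is confusable if $N$ has full support.

For $K\le H\le G$ and $b\in G$, let $X$ be uniform on $bH$ and put
$$I(b,H,K)=I(X;Y\mid XK),\qquad I(b,H)=I(X;Y).$$
If $W$ is $G$-symmetric, $I(b,H,K)$ depends only on $K$, and we write it as $I(K)$. In that case $I(H)-I(K)=I(XK;Y)\ge0$, and $I(G)$ is the Shannon capacity.

*2) Groups:* A finite nilpotent group is the direct product of its Sylow subgroups. For an Abelian group $H$ we write $H^{(m)}=\{h^m:h\in H\}$. The group of upper unitriangular $k\times k$ matrices over $\mathbb F_q$ is $UT_k(q)$. The *Heisenberg group* is $UT_3(q)$.

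*3) Group Codes:* A group code is a coset $b\Gamma$ of a subgroup $\Gamma\le G^n$. It is called Abelian or nilpotent if $\Gamma$ is. The projection of $\Gamma$ on coordinate $i$ is $\Gamma_i$. The *weight* of a word is its number of non-identity coordinates, and $d(\Gamma)$ is the least weight of a non-identity element of $\Gamma$.

*4) Achievability:* A rate $R$ is achievable if there are group codes of every length $n$ with $\liminf\frac1n\log|\Gamma|\ge R$ and average error probability tending to zero. The supremum of these rates is $C_G(W)$. Restricting to Abelian or to nilpotent codes defines $C_G^{\rm ab}(W)$ and $C_G^{\rm nil}(W)$.

It suffices to construct codes along lengths $n_j\to\infty$ with $n_{j+1}\le\kappa n_j$. Indeed, fix $L$. For large $n$, choose $j$ with $L\le n/n_j\le\kappa L$, take the product of $\lfloor n/n_j\rfloor$ copies of the code, and pad with constants. At most a fraction $1/L$ of the rate is lost, and the error probability grows by a factor of at most $\kappa L$.

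*5) Function Fields:* Consider a function field over $\mathbb F_q$ of genus $g$ and class number $h$, with a rational place $P_\infty$. We use the following facts; see [19] for the first two.

- **(F1)** The Riemann–Roch spaces satisfy $\dim\mathcal L(D)\ge\deg D-g+1$ and $\mathcal L(D)\mathcal L(D')\subseteq\mathcal L(D+D')$. A nonzero $f\in\mathcal L(eP_\infty)$ has at most $e$ zeros.
- **(F2)** The effective divisors are counted, by degree, by the series
$$\zeta(t)=\frac{\prod_{i=1}^{2g}(1-\omega_it)}{(1-t)(1-qt)},\qquad |\omega_i|=\sqrt q,\qquad \prod_i(1-\omega_i/q)=hq^{-g}.$$
- **(F3)** There are function fields with $\ell+1$ rational places, where $\ell\to\infty$ with bounded consecutive ratios, such that
$$\limsup \frac g\ell\le\begin{cases}1/(\sqrt q-1)&\text{if $q$ is a square [20]},\\[2pt] \frac12\left(\frac1{p^j-1}+\frac1{p^{j+1}-1}\right)&\text{if $q=p^{2j+1}$, $j\ge1$ [21]}.\end{cases}$$
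The ratios are bounded because these towers have steps of bounded degree.

*6) Notation:* Logarithms are to base two, and $p$ denotes a prime. The coordinatewise product of vectors is $u*v$. For linear codes, $U*V$ is the span of all such products. We put
$$\gamma_q=\frac{\log q}{\sqrt q-1}.$$

## III. Group Code Ensembles

### A. The Abelian Ensemble

Let $\mathcal S(G)$ be the set of pairs $(p,s)$, $s\ge1$, such that $G$ has an element of order $p^s$. Every Abelian subgroup of $G^n$ is isomorphic to a group
$$J=\bigoplus_{(p,s)\in\mathcal S(G)}\mathbb Z_{p^s}^{k_{p,s}}.\tag{1}$$

A *frame* $f$ consists of an element $b_f\in G$ and subgroups $H_{p,s}\le G$, $(p,s)\in\mathcal S(G)$, which generate an Abelian group and satisfy $H_{p,s}^{(p^s)}=1$. Let $\Theta$ be the set of integer vectors $\theta$ with $0\le\theta_{p,s}\le s$, and put
$$H_{f,\theta}=\prod_{p,s}H_{p,s}^{(p^{\theta_{p,s}})}.$$

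Fix frames $f_1,\dots,f_n$. For each $i$, define a homomorphism $\phi_i:J\to G$ by sending each standard generator of order $p^s$ to a uniform element of the subgroup $H_{p,s}$ of $f_i$. Let $B_i$ be uniform on $H_{f_i,0}$. All these choices are independent. The codeword of $a\in J$ has coordinates
$$x_i(a)=b_{f_i}B_i\,\phi_i(a).$$
The *type* of $a$ is the vector $\theta\in\Theta$ in which $\theta_{p,s}$ is the largest $t\le s$ such that $p^t$ divides the $(p,s)$ part of $a$.

**Lemma III.1.** *The word $x(a)$ is uniform on $\prod_i b_{f_i}H_{f_i,0}$. If $a'-a$ has type $\theta$, then, given $x(a)$, the word $x(a')$ is uniform on $\prod_i x_i(a)H_{f_i,\theta}$.*

*Proof.* The dither $B$ makes $x(a)$ uniform and independent of $\phi$. If $\theta_{p,s}<s$, the $(p,s)$ part of $a'-a$ is $p^{\theta_{p,s}}u$, where $u$ has an invertible entry. Then $\phi_i(u)$ is uniform on $H_{p,s}$. Taking powers and multiplying the independent parts shows that $\phi_i(a'-a)$ is uniform on $H_{f_i,\theta}$. ∎

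### B. The Unitriangular Ensemble

Let $G=UT_k(q)$ with $q$ a square, and take a function field with rational places $P_1,\dots,P_n,P_\infty$. By weak approximation, we can represent each divisor class of degree zero by a divisor whose support avoids $P_1,\dots,P_n$. Draw $\Delta_1,\dots,\Delta_k$ from these representatives and $\lambda_1,\dots,\lambda_k$ from $(\mathbb F_q^\times)^n$, all uniformly and independently.

Fix integers $e_{ij}$, $i<j$, with
$$e_{ij}\ge e_{il}+e_{lj}\qquad(i<l<j).\tag{2}$$
Define
$$\mathcal L_{ij}=\mathcal L(\Delta_i-\Delta_j+e_{ij}P_\infty),\qquad \mathrm{ev}_{ij}(f)=\lambda_i*\lambda_j^{-1}*(f(P_1),\dots,f(P_n)).$$
Let $\Gamma$ consist of the words $x\in G^n$ whose vector $x_{ij}\in\mathbb F_q^n$ of $(i,j)$ entries lies in $\mathrm{ev}_{ij}(\mathcal L_{ij})$ for all $i<j$. We have
$$(xx')_{ij}=x_{ij}+x'_{ij}+\sum_{i<l<j}x_{il}*x'_{lj},$$
so (2) and (F1) show that $\Gamma$ is a subgroup of $G^n$.

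The component codes are strongly dependent. The next lemma shows that each of them, taken alone, behaves like a random linear code.

**Lemma III.2.** *Let $e=e_{ij}$ and $v\in\mathbb F_q^n$. The expected number of nonzero $f\in\mathcal L_{ij}$ with $\mathrm{ev}_{ij}(f)=v$ is at most $200q\,(n+g+|e|+2)\,q^{e-g-n}$.*

*Proof.* See Appendix A. ∎

## IV. Main Results

### A. Definitions

Let $I^G(W)$ be the maximum of $\sum_{p,s}s\rho_{p,s}\log p$, over numbers $\rho_{p,s}\ge0$ and probability distributions $\alpha$ on the frames, subject to
$$\sum_{p,s}(s-\theta_{p,s})\rho_{p,s}\log p\ \le\ \sum_f\alpha_f\,I(b_f,H_{f,0},H_{f,\theta})\qquad\text{for all }\theta\in\Theta.\tag{3}$$
This is a finite linear program whose coefficients are single-letter mutual informations. For a $G$-symmetric channel, let $I_{\rm ab}$ be the maximum of $I(A)$ over Abelian subgroups $A\le G$.

For an additive-noise channel on $UT_k(q)$, order the entries $(i,j)$ by increasing $j-i$, breaking ties by $i$. Put
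$$r_{ij}=\log q-H(N_{ij}\mid\text{earlier entries of }N).$$
The sum of the $r_{ij}$ is the Shannon capacity $I(G)=\log|G|-H(N)$.

### B. Main Results

The following proposition provides the benchmark for the theorems below.

**Proposition IV.1.** *For every finite group and every channel, $C_G^{\rm ab}(W)=I^G(W)$.*

Our first theorem reduces all group codes to nilpotent ones.

**Theorem IV.2.** *Let $G$ be a finite group.*

*(a) Every nontrivial $\Gamma\le G^n$ has a normal nilpotent subgroup $\Lambda$ with*
$$\log|\Gamma:\Lambda|\le\frac{n(\log|G|)^2}{d(\Gamma)}.$$

*(b) For every confusable channel, $C_G(W)=C_G^{\rm nil}(W)$.*

The second gives the capacity for a large class of groups, and shows that the class cannot be enlarged.

**Theorem IV.3.** *Let $G$ be a finite group.*

*(a) If all Sylow subgroups of $G$ are Abelian, then $C_G(W)=I^G(W)$ for every confusable channel.*

*(b) Otherwise, there is a confusable discrete memoryless channel with $C_G(W)>I^G(W)=C_G^{\rm ab}(W)$.*

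Proposition IV.1, Theorem IV.2 and part (a) are proved in Section V. Part (b) is proved in Section VI.

The next two theorems, proved in Section VII, concern groups for which the Abelian formula fails.

**Theorem IV.4.** *Let $G=UT_k(q)$ with $q$ a square, and let $W$ be an additive-noise channel. If real numbers $R_{ij}\le r_{ij}$ satisfy*
$$R_{ij}\ge R_{il}+R_{lj}+\gamma_q\qquad(i<l<j),\tag{4}$$
*then $C_G(W)\ge\sum_{i<j}R_{ij}$. In particular, if the $r_{ij}$ satisfy (4), then group codes achieve the Shannon capacity.*

**Theorem IV.5.** *Let $G=UT_3(q)$, with center $Z$.*

*(a) For every $q$ and every confusable $G$-symmetric channel,*
$$C_G(W)\le\max\big\{I_{\rm ab},\ \min\{I(G),\,2I(Z)\}\big\}.$$

*(b) For every odd square $q$ and every additive-noise channel,*
$$C_G(W)\ge\max\big\{I_{\rm ab},\ \min\{I(G),\,2I(Z)-\gamma_q\}\big\}.$$

The two bounds differ by at most $\gamma_q$ bits, which tends to zero as $q$ grows. They coincide when $I(G)\le2I(Z)-\gamma_q$, and also when $2I(Z)\le I_{\rm ab}$.

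As in [8], a *generating group* of a finite constellation in Euclidean space is a group of orthogonal maps that acts simply transitively on it. The constellation is then identified with the group, and additive white Gaussian noise gives a confusable $G$-symmetric channel.

**Corollary IV.6.** *Codes over a non-nilpotent generating group fail to achieve the capacity of the constellation at every signal-to-noise ratio. For the icosahedron, this applies to every generating group. For a sufficiently thin square antiprism, all generating groups are nilpotent and all of them fail. Thus Loeliger's conjecture is false even when non-Abelian generating groups are allowed.*

The proof is in Section VIII-B.

### C. Interpretation of the Results

Theorem IV.2 plays the part of Jordan's theorem on finite linear groups. Each way in which $\Gamma$ acts nontrivially on one of its chief factors must be visible in at least $d(\Gamma)$ coordinates. A reliable code therefore has room for only $o(n)$ such actions, and all of them can be removed at no cost in rate.

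In a nilpotent group, the remaining obstruction is that commutators of codewords must be codewords. This becomes a condition on coordinatewise products of linear codes. Random linear codes violate it badly, while algebraic geometry codes can meet it.

Theorem IV.5 should be compared with the rate $\min\{I(G),2I(pG)\}$ obtained in [9] for $G=\mathbb Z_{p^2}$. There, multiplication by $p$ copies the quotient code into the subgroup $pG$. Here, commutators produce a central code that is essentially at least as large as the quotient code.

Some hypothesis such as confusability is needed, since $C_G(W)=\log|G|$ on a noiseless channel. Note also that all comparisons are among subgroups of the same $G^n$. Relabeling the inputs by a different group is a different problem, and in general it destroys the match between the code and the symmetry of the channel.

## V. Proof of the Capacity Formula

### A. Two Consequences of Reliability

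**Lemma V.1.** *If $b\Gamma$ has error probability $\tau$ and $\Lambda\le\Gamma$, then*
$$(1-\tau)\log|\Lambda|\le1+\sum_{i=1}^nI(b_i,\Gamma_i,\Lambda_i).$$

*Proof.* Let $X^n$ be uniform on $b\Gamma$ and put $T=X^n\Lambda$. Fano's inequality and memorylessness give
$$(1-\tau)\log|\Lambda|-1\le I(X^n;Y^n\mid T)\le\sum_iI(X_i;Y_i\mid T).$$
The symbol $X_i$ is uniform on $b_i\Gamma_i$, and given $T$ it is uniform on a coset of $\Lambda_i$. Hence the $i$th term equals $I(b_i,\Gamma_i,\Lambda_i)$. ∎

Taking $\Lambda=\Gamma$ gives
$$C_G^{\rm ab}(W)\le\max_{b,\ A\text{ Abelian}}I(b,A),\qquad C_G^{\rm nil}(W)\le\max_{b,\ K\text{ nilpotent}}I(b,K).\tag{5}$$

**Lemma V.2.** *A nontrivial code $b\Gamma$ has error probability at least $\frac12\beta^{d(\Gamma)}$.*

*Proof.* Let $\gamma\in\Gamma$ have weight $d(\Gamma)$. For every codeword $x$, the error probabilities of $x$ and $x\gamma$ sum to at least
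$$\int\min\{W^n(y|x),W^n(y|x\gamma)\}\,dy\ge\beta^{d(\Gamma)}.$$
Now average over $x$. ∎

Consequently $d(\Gamma)\to\infty$ along any reliable sequence of nontrivial codes on a confusable channel.

### B. Reduction to Nilpotent Codes

We prove Theorem IV.2. Write $d=d(\Gamma)$.

Let $E$ be a finite group on which $\Gamma$ acts by automorphisms. Choose a composition series of $E$ as a group with operators $\Gamma$, and let $\mathcal K(E)$ be the set of kernels of the actions of $\Gamma$ on its factors. By the Jordan–Hölder theorem, $\mathcal K(E)$ does not depend on the series. For every invariant normal subgroup $E'$,
$$\mathcal K(E)=\mathcal K(E')\cup\mathcal K(E/E').\tag{6}$$

The group $\Gamma$ acts by conjugation on its projection $\Gamma_S$ onto any set $S$ of coordinates. A composition series of $\Gamma_i$ has at most $\log|G|$ factors, so $|\mathcal K(\Gamma_i)|\le\log|G|$. Each member of $\mathcal K(\Gamma_i)$ contains the kernel of $\Gamma\to\Gamma_i$, and so has index at most $|G|$.

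For $i\in S$, the kernel of $\Gamma_S\to\Gamma_{S\setminus\{i\}}$ is equivariantly isomorphic to a normal subgroup of $\Gamma_i$. By (6) and induction,
$$\mathcal K(\Gamma_S)\subseteq\bigcup_{i\in S}\mathcal K(\Gamma_i).\tag{7}$$

Take $D\in\mathcal K(\Gamma)$ and let $S=\{i:D\notin\mathcal K(\Gamma_i)\}$. If $|S|>n-d$, then $\Gamma\to\Gamma_S$ is an isomorphism. This gives $D\in\mathcal K(\Gamma_S)$, contradicting (7). So $D$ belongs to at least $d$ of the sets $\mathcal K(\Gamma_i)$. Double counting yields
$$|\mathcal K(\Gamma)|\le\frac{n\log|G|}{d}.$$

Let $\Lambda$ be the intersection of the members of $\mathcal K(\Gamma)$. It is normal, and its index is at most $|G|^{n\log|G|/d}$. It centralizes every factor of a chief series of $\Gamma$. Intersecting that series with $\Lambda$ gives a central series, so $\Lambda$ is nilpotent. This proves (a).

For (b), partition a reliable code $b\Gamma$ into left cosets of $\Lambda$. Under the original decoder, one of these cosets has average error probability no larger than that of $b\Gamma$. By (a) and Lemma V.2, the loss in rate tends to zero. ∎

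Suppose now that the Sylow subgroups of $G$ are Abelian. Every nilpotent subgroup of $G$ is then Abelian. A nilpotent $\Lambda\le G^n$ therefore has Abelian projections, and is itself Abelian. Thus Theorem IV.3(a) follows from Proposition IV.1, which we prove next.

### C. Converse for Abelian Codes

Let $b\Gamma$ be Abelian, with error probability $\tau$. Decompose $\Gamma=\prod\Gamma_{p,s}$ as in (1). The element $b_i$ and the $i$th projections of the groups $\Gamma_{p,s}$ form a frame $f_i$.

For $\theta\in\Theta$, the subgroup $\Lambda=\prod\Gamma_{p,s}^{(p^{\theta_{p,s}})}$ has projections $H_{f_i,\theta}$, and
$$\log|\Lambda|=\sum_{p,s}(s-\theta_{p,s})k_{p,s}\log p.$$
Put $\rho_{p,s}=(1-\tau)k_{p,s}/n$, and let $\alpha$ be the empirical distribution of the $f_i$. Lemma V.1 gives (3) up to an additive term $1/n$. Passing to a convergent subsequence shows that $C_G^{\rm ab}(W)\le I^G(W)$.

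### D. Encoding, Decoding and Error Analysis

Take a feasible pair $(\rho,\alpha)$ and $0<\eta<1$. Use the ensemble of Section III-A with $k_{p,s}=\lfloor(1-\eta)n\rho_{p,s}\rfloor$ and with frames of limiting frequencies $\alpha$.

Let $I_\theta$ be the right side of (3), and let $\Theta^*$ be the set of $\theta$ for which the left side is positive. Every nonzero element of $J$ has its type in $\Theta^*$. At most $2^{(1-\eta)nI_\theta}$ elements have type $\theta$. Define
$$\imath_\theta(x,y)=\sum_i\log\frac{W(y_i|x_i)}{W(y_i|x_iH_{f_i,\theta})},$$
where the denominator is the average of $W(y_i|\cdot)$ over the coset.

The decoder looks for a unique $a$ with $\imath_\theta(x(a),y)>(1-\eta/2)nI_\theta$ for all $\theta\in\Theta^*$. By the law of large numbers, the transmitted message $a$ passes these tests with probability tending to one.

If $a'-a$ has type $\theta$, Lemma III.1 gives $\mathbb E\,2^{\imath_\theta(x(a'),y)}=1$. By Markov's inequality, $a'$ passes with probability at most $2^{-(1-\eta/2)nI_\theta}$. The average error probability is therefore at most
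$$o(1)+\sum_{\theta\in\Theta^*}2^{-\eta nI_\theta/2}\longrightarrow0.$$

A realization with error probability below $1/2$ has an injective encoder, so its rate is $\frac1n\log|J|$. Letting $\eta\to0$ completes the proof of Proposition IV.1. ∎

## VI. Proof of the Non-Abelian Gain

We prove Theorem IV.3(b). We need linear codes that have good squares and achieve more than half the capacity of an erasure channel.

**Lemma VI.1.** *For every prime $p$ there are $\mu,\delta\in(0,1)$ and linear codes $V\le\mathbb F_p^n$, where $n\to\infty$ with bounded consecutive ratios, such that:*

*(i) $\dim V\ge0.6\,\mu n$;*

*(ii) every nonzero word of $V+V*V$ has weight at least $\delta n$;*

*(iii) if each coordinate is revealed independently with probability $\mu$, then, with probability tending to one, no nonzero word of $V$ vanishes on all revealed coordinates.*

*Proof.* See Appendix B. ∎

### A. The Code

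Let $M$ be a minimal non-Abelian subgroup of a non-Abelian Sylow $p$-subgroup of $G$. Two non-commuting elements $a,b$ generate $M$.

Since $M$ is not cyclic, it has two distinct maximal subgroups, both Abelian. Their intersection is central, with quotient $\mathbb Z_p^2$. It is the whole center $Z$, because $M/Z$ cannot be cyclic. Hence $a^p$, $b^p$ and $c=[a,b]$ lie in $Z$. Moreover $[a^s,b^t]=c^{st}$ and $c^p=1$.

Take $\mu,\delta,V$ from Lemma VI.1, and let $0<\delta_1\le\min\{\delta,1/2\}$. Let $U$ be a maximal linear code that contains $V+V*V$ and has distance at least $\delta_1n$. By maximality, every word is within distance $\delta_1n$ of $U$. Therefore $\dim U\ge(1-h_p(\delta_1))n$, where $h_p$ is the $p$-ary entropy function.

Choose a basis $u_1,\dots,u_m$ of $U$ whose first $k$ members are a basis of $V$. Regard these as vectors with entries in $\{0,\dots,p-1\}$. For $z\in M$ and an integer vector $u$, let $z^u\in M^n$ be the word of coordinatewise powers. Let $K$ be the image of the homomorphism
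$$Z^m\to Z^n,\qquad(z_1,\dots,z_m)\mapsto\prod_\nu z_\nu^{u_\nu}.$$

Every non-identity element of $Z^m$ has a power of order $p$. The elements of order dividing $p$ in $Z$ form an $\mathbb F_p$-vector space. In a basis of that space, the image of this power is a tuple of words of $U$, not all zero. So the homomorphism is injective, and $d(K)\ge\delta_1n$.

Let $\Gamma$ be generated by $K$ together with the words $a^{u_\nu}$ and $b^{u_\nu}$, $\nu\le k$. The $p$th powers of these words lie in $K$. So do the commutators
$$[a^{u_\nu},b^{u_{\nu'}}]=c^{u_\nu*u_{\nu'}},$$
because $u_\nu*u_{\nu'}\in U$ and $c^p=1$. Hence $\Gamma/K$ is Abelian of order at most $p^{2k}$. It maps onto $V\times V\le(M/Z)^n$. It follows that $\Gamma\cap Z^n=K$ and $\Gamma/K\cong V\times V$. Thus
$$\frac1n\log|\Gamma|\ge1.2\,\mu\log p+(1-h_p(\delta_1))\log|Z|.$$
Fix $\delta_1$ so small that the right side exceeds
$$R_0:=\mu\log p+\log|Z|.$$

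### B. The Channel and the Decoder

Let $S$ be a random state, equal to $1$ with probability $\mu$ and to $0$ otherwise. Put $T=1$ if $S=1$. If $S=0$, let $T$ be uniform on the transversal $\{a^ib^j:0\le i,j<p\}$. Independently, let $N$ be the identity with probability $1-\delta_1/3$, and uniform on $Z$ otherwise.

On input $x\in M$, the output is $(S,\,xTN)$. On input $x\notin M$, the output is $S$ together with an independent uniform element of $M$; call this output law $Q$. Every output with $S=0$ is possible under every input, so the channel is confusable.

Where $S=1$, the decoder sees the input modulo $Z$. By Lemma VI.1(iii), with high probability it recovers the whole codeword $X^n$ modulo $Z^n$. This determines $T$ in every coordinate. Since $N$ is central, the decoder can remove $T$ and obtain $X^nN^n$.

The word $X^n$ now lies in a known coset of $K$. With high probability $N^n$ has weight less than $\delta_1n/2$, so minimum distance decoding succeeds. Hence $C_G(W)>R_0$.

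### C. Comparison with Abelian Codes

Let $X$ be uniform on a coset $xA$ of an Abelian subgroup $A\le G$.

Suppose that $xA\subseteq M$. Then $A$ is a proper subgroup of $M$, so $|A|\le p|Z|$. Given $S=1$, the mutual information is at most $\log|A|$. Given $S=0$, it is at most $\log|M|-H(TN)\le\log|Z|$. Therefore $I(x,A)\le R_0$.

Otherwise, $xA\cap M$ is empty or is a coset of a proper subgroup of $A$. So at most half the inputs lie in $M$. These inputs have $D(W(\cdot|x')\|Q)\le2\mu\log p+\log|Z|$, and the others have divergence zero. Since mutual information is at most the average divergence from $Q$, we again get $I(x,A)\le R_0$.

By (5), $C_G^{\rm ab}(W)\le R_0<C_G(W)$. ∎

## VII. Proof for Unitriangular Groups

### A. Encoding and Decoding

We prove Theorem IV.4. Fix $\eta>0$. Use the ensemble of Section III-B on the function fields of (F3), with
$$e_{ij}=g+\lfloor n(R_{ij}-\eta)/\log q\rfloor.$$
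By (4),
$$e_{ij}-e_{il}-e_{lj}\ge\frac{n(\gamma_q+\eta)}{\log q}-g-1.$$
This is positive for large $n$, so (2) holds.

The entries are decoded in the order of Section IV-A. As vectors of length $n$, they satisfy
$$Y_{ij}=X_{ij}+N_{ij}+\sum_{i<l<j}X_{il}*N_{lj}.$$
Once the earlier entries of $X$ are known, these equations give the earlier entries $s$ of the noise, and then the vector $X_{ij}+N_{ij}$.

Let $\mathcal T(s)$ be the set of $v\in\mathbb F_q^n$ with
$$P(N_{ij}=v\mid s)\ge q^{-n}2^{n(r_{ij}-\eta/2)}.$$
The decoder looks for a unique $f\in\mathcal L_{ij}$ with $X_{ij}+N_{ij}-\mathrm{ev}_{ij}(f)\in\mathcal T(s)$.

### B. Error Analysis

If the first error occurs at $(i,j)$, then one of two events has occurred:

1. $N_{ij}\notin\mathcal T(s)$;
2. $\mathrm{ev}_{ij}(f)\in N_{ij}-\mathcal T(s)$ for some nonzero $f\in\mathcal L_{ij}$.

The first has vanishing probability by the law of large numbers. For the second, note that the noise is independent of the code and that $|\mathcal T(s)|\le q^n2^{-n(r_{ij}-\eta/2)}$. By Lemma III.2, its probability is at most
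$$O(n)\,2^{-n(r_{ij}-\eta/2)}q^{e_{ij}-g}\le O(n)\,2^{-n\eta/2}.$$
So some realization of the code makes all these events have vanishing probability.

For that realization every $\mathrm{ev}_{ij}$ is injective, since a nonzero kernel would make one of the two events certain. By (F1), $\log|\Gamma|\ge n\sum_{i<j}(R_{ij}-\eta)$. Letting $\eta\to0$ proves Theorem IV.4. ∎

### C. The Heisenberg Group

For Theorem IV.5(b), note that $I(Z)=r_{13}$ and $I(G)=r_{12}+r_{23}+r_{13}$. Take $R_{13}=r_{13}$. Choose $R_{12}\le r_{12}$ and $R_{23}\le r_{23}$, possibly negative, with
$$R_{12}+R_{23}=\min\{r_{12}+r_{23},\ r_{13}-\gamma_q\}.$$
Theorem IV.4 then gives the rate $\min\{I(G),2I(Z)-\gamma_q\}$. For odd $q$, the group has prime exponent $p$. A single frame with $H_{p,1}=A$ therefore achieves $I(A)$ for each Abelian subgroup $A$. This proves (b).

The converse rests on the following lemma.

**Lemma VII.1.** *Let $G=UT_3(q)$ and let $\Gamma\le G^n$ be nontrivial. Let $F$ be the set of coordinates where $\Gamma_i$ is non-Abelian, and let $V$ be the image of $\Gamma$ in $(G/Z)^F$. Then*
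$$\log|[\Gamma,\Gamma]|\ge\log|V|-\frac{n\log q}{d(\Gamma)}.$$

*Proof.* See Appendix C. ∎

Take a reliable sequence of codes, and let $\Lambda$ be the kernel of $\Gamma\to V$. On $F$, both $\Lambda$ and $[\Gamma,\Gamma]$ project into $Z$. Off $F$, the projections of $\Gamma$ are Abelian and those of $[\Gamma,\Gamma]$ are trivial. Lemma V.1 gives
$$\begin{aligned}\log|[\Gamma,\Gamma]|&\le|F|\,I(Z)+o(n),\\ \log|\Lambda|&\le|F|\,I(Z)+(n-|F|)I_{\rm ab}+o(n),\\ \log|\Gamma|&\le|F|\,I(G)+(n-|F|)I_{\rm ab}+o(n).\end{aligned}$$
By Lemmas V.2 and VII.1,
$$\log|\Gamma|=\log|V|+\log|\Lambda|\le\log|[\Gamma,\Gamma]|+\log|\Lambda|+o(n).$$
Combining these bounds yields
$$\log|\Gamma|\le|F|\min\{I(G),2I(Z)\}+(n-|F|)I_{\rm ab}+o(n).$$
This proves (a). ∎

## VIII. Examples

### A. Groups with Abelian Sylow Subgroups

Let $G$ be $S_3$, $A_4$ or $A_5$. The Sylow subgroups are Abelian, and every nontrivial Abelian subgroup $A$ has prime exponent. A single frame therefore achieves $I(b,A)$. By Theorem IV.3(a) and (5), every confusable channel has
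$$C_G(W)=\max_{b,\ A\text{ Abelian}}I(b,A).$$
In particular, codes over $A_5$ carry at most $\log5$ bits per symbol, however slight the noise.

### B. Gaussian Constellations

We prove Corollary IV.6. Gaussian mixtures centered on different sets of points are different. Hence $I(G)-I(K)=I(XK;Y)>0$ for every proper subgroup $K$. If $G$ is not nilpotent, Theorem IV.2 and (5) give $C_G(W)<I(G)$.

The icosahedron has $12$ vertices and symmetry group $A_5\times\mathbb Z_2$, and $A_4$ is a generating group. In a nilpotent group of order $12$, an element of order $3$ is central. In $A_5\times\mathbb Z_2$, such an element has a centralizer of order $6$. So no generating group is nilpotent.

Next consider the antiprism
$$\big\{\big(r\cos(\pi j/4),\ r\sin(\pi j/4),\ (-1)^j\big):j\in\mathbb Z_8\big\},$$
with fixed noise variance and small $r>0$. Up to scaling, it belongs to the family studied in [8]. Its symmetries are the maps $j\mapsto\pm j+c$. There are exactly two generating groups: $\mathbb Z_8$, and a dihedral group of order $8$, which is isomorphic to $UT_3(2)$.

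Let $Z$ be generated by $j\mapsto j+4$. Then $I(Z)\to0$ as $r\to0$, while the third coordinate keeps $I(G)$ bounded away from zero.

- For $\mathbb Z_8$, the constraint (3) with $\theta_{2,s}=s-1$ gives $\sum_s\rho_{2,s}\le I(Z)$. Hence $C_G(W)\le3I(Z)$.
- For the dihedral group, $Z$ is the center, and Theorem IV.5(a) gives $C_G(W)\le\max\{I_{\rm ab},2I(Z)\}$.

For small $r$, both bounds are less than $I(G)$. ∎

### C. Capacity-Achieving Non-Abelian Codes

Let $G=UT_k(q)$, where $k\ge3$ and $q$ is a square with $\sqrt q>2k-2$. Choose $c$ with $\gamma_q<c<\log q/(2k-3)$. Let the noise entries be independent, each a mixture of the point mass at zero and the uniform law. Choose the weights so that
$$r_{ij}=(2(j-i)-1)c.$$
The $r_{ij}$ satisfy (4) strictly, so $C_G(W)=I(G)$.

A maximal subgroup $K$ of $G$ is the kernel of a nontrivial additive character of the superdiagonal entries. This character has nonzero mean under the noise, so the coset $KN$ is not uniform. Hence
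$$I(G)-I(K)=\log|G:K|-H(KN)>0.$$
Every Abelian subgroup lies in a maximal subgroup, so $C_G^{\rm ab}(W)<I(G)$ by (5).

All these strict inequalities persist under small changes in the law of $N$. Thus, on an open set of additive-noise channels, group codes achieve the Shannon capacity and Abelian ones do not.

### D. Unbounded Gain on the Erasure Channel

Fix an erasure probability $\epsilon\in(0,1)$ and a square $q$ with $(1-\epsilon)/2>1/(\sqrt q-1)$. For $l\ge3$ and a bilinear map $B:\mathbb F_q^{l^2}\times\mathbb F_q^{l^2}\to\mathbb F_q^l$, let $G=\mathbb F_q^{l^2}\times\mathbb F_q^l$ with the product
$$(u,z)(u',z')=(u+u',\ z+z'+B(u,u')).$$

Following [18], choose $B$ uniformly at random and put $t=2l+1$. The commutator map $B(u,u')-B(u',u)$ vanishes on a given $t$-dimensional subspace with probability $q^{-lt(t-1)/2}=q^{-l^2t}$. There are fewer than $q^{l^2t}$ such subspaces, so for some $B$ it vanishes on none. Every Abelian subgroup then has order at most $q^{3l}$, and
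$$C_G^{\rm ab}(W)\le3l(1-\epsilon)\log q.$$

Let $\mathcal C_e$ be the evaluation code of $\mathcal L(eP_\infty)$ on the fields of (F3), with $e=\lfloor(1-\epsilon-\eta)n/2\rfloor$. Then $\mathcal C_e^{\,l^2}\times\mathcal C_{2e}^{\,l}$ is a subgroup of $G^n$. Its distance is at least $(\epsilon+\eta)n$, so it is reliable. Letting $\eta\to0$ gives
$$C_G(W)\ge l^2\Big(\frac{1-\epsilon}2-\frac1{\sqrt q-1}\Big)\log q.$$
The ratio $C_G(W)/C_G^{\rm ab}(W)$ is therefore unbounded as $l\to\infty$.

## IX. Conclusion

On confusable channels, the capacity of group codes is attained by nilpotent codes. It equals the Abelian single-letter formula for all such channels exactly when the Sylow subgroups are Abelian. For the remaining groups, non-Abelian codes can be strictly better, and for suitable groups they reach the Shannon capacity where Abelian codes cannot.

We have not found a formula for general non-Abelian $p$-groups. For Heisenberg groups over fields of odd square order, our bounds leave a gap of at most $\gamma_q$, which comes from the genus of the curves. Lossy source coding is also not treated here: a quantizer needs no minimum distance, so the reduction to nilpotent codes does not apply.

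## X. Appendix

### A. Proof of Lemma III.2

Put $D=\Delta_i-\Delta_j+eP_\infty$. Its class is uniform among the $h$ classes of degree $e$. The multiplier $\lambda_i*\lambda_j^{-1}$ is uniform and independent of $D$.

Let $S$ be the support of $v$, and put $w=|S|$ and $m=e-n+w$. If $f\ne0$ and $\mathrm{ev}_{ij}(f)=v$, then
$$(f)+D=E+\sum_{t\notin S}P_t,$$
where $E$ is effective of degree $m$ and avoids the places indexed by $S$. Let $A_m$ be the number of such divisors $E$. We may assume $m\ge0$.

Each $E$ is compatible with exactly one class of $D$, and then determines $f$ up to a nonzero scalar. Each such $f$ has $\mathrm{ev}_{ij}(f)=v$ with probability $(q-1)^{-w}$. The expectation in the lemma is therefore
$$(q-1)^{1-w}A_m/h.\tag{8}$$

By the Euler product, $\sum_mA_mt^m=\zeta(t)(1-t)^w$. Thus $A_m\le\zeta(t)(1-t)^wt^{-m}$ for $0<t<1/q$. Put $L=n+g+|e|+2$ and $t=(1-1/L)/q$. Since $m,w\le L$,
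$$t^{-m}\le4q^m,\qquad(1-t)^w\le3(1-1/q)^w.$$
Since $q\ge4$ and $|\omega_i|=\sqrt q$,
$$\frac{|1-\omega_it|}{|1-\omega_i/q|}\le1+\frac1{L(\sqrt q-1)}\le1+\frac1L.$$
The product of these $2g\le2L$ ratios is less than $8$. Also $(1-t)(1-qt)\ge1/(2L)$. By (F2), $\zeta(t)\le16Lhq^{-g}$, and so
$$A_m\le192\,Lh\,q^{m-g}(1-1/q)^w.$$
Substituting in (8) proves the lemma. ∎

### B. Proof of Lemma VI.1

The construction and the proof of (ii) follow the method of [15]. The additional point is that (i) and (iii) hold together.

Put $m=2j+1$, $Q=p^m$ and $\sigma=0.1\,mp^{-j}$. Fix $j$ so large that $m\ge90$, $\sigma\le0.05$, and (F3) supplies function fields over $\mathbb F_Q$ with $g\le0.8\,\ell p^{-j}$. This is possible because the bound in (F3), multiplied by $p^j$, tends to $(1+1/p)/2\le3/4$. Call the rational places $P_1,\dots,P_\ell,P_\infty$.

Let $e=\lfloor0.9\,\ell p^{-j}\rfloor$. Then
$$(1+p^j)e\le0.99\,\ell,\qquad e\le0.1\,\sigma\ell.$$
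By (F1), $\mathcal L(eP_\infty)$ contains an $\mathbb F_p$-subspace $\mathcal M$ of dimension $\lfloor\sigma\ell\rfloor$. With $\mathrm{Tr}$ the trace from $\mathbb F_Q$ to $\mathbb F_p$, define
$$V=\Big\{\big(\mathrm{Tr}(\xi f(P_t))\big)_{t\le\ell,\ \xi\in\mathbb F_Q}:f\in\mathcal M\Big\}.$$
Its length is $n=\ell Q$. The coordinates with a given $t$ form *block* $t$. Since $e<\ell$, we have $\dim V=\lfloor\sigma\ell\rfloor$. With $\mu=1.5\,\sigma/Q$, property (i) holds for large $\ell$.

For (ii), use the identity
$$\mathrm{Tr}(x)\mathrm{Tr}(y)=\mathrm{Tr}(xy)+\sum_{i=1}^j\mathrm{Tr}\big(xy^{p^i}+x^{p^i}y\big).$$
It shows that every word of $V+V*V$ has the form
$$(t,\xi)\mapsto\mathrm{Tr}(\xi f(P_t))+\sum_{i=0}^j\mathrm{Tr}\big(\xi^{1+p^i}h_i(P_t)\big),$$
with $f,h_0,\dots,h_j\in\mathcal L((1+p^j)eP_\infty)$. If $p=2$ we may take $f=0$, since then $V\subseteq V*V$.

Expand the traces. The exponents of $\xi$ are $p^s+p^{(s+i)\bmod m}$ for $0\le s<m$ and $0\le i\le j$, together with the $p^s$ when $p$ is odd. Because $m=2j+1$, their base-$p$ expansions show that they are distinct modulo $Q-1$. By the independence of characters, block $t$ vanishes only if $f$ and all the $h_i$ vanish at $P_t$.

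For a nonzero word, one of these functions is nonzero, and it has at most $0.99\,\ell$ zeros. So (ii) holds with $\delta=0.01/Q$.

For (iii), a block contains a revealed coordinate with probability
$$1-(1-\mu)^Q\ge1-\exp(-1.5\,\sigma)\ge1.4\,\sigma.$$
With probability tending to one, at least $1.3\,\sigma\ell$ blocks do. Condition on this set of blocks, and pick one revealed coordinate uniformly at random in each. By symmetry, the chosen values of $\xi$ are independent and uniform on $\mathbb F_Q$.

A nonzero $f\in\mathcal M$ is nonzero at the places of at least $1.2\,\sigma\ell$ of these blocks. Its codeword therefore vanishes at all the chosen coordinates with probability at most $p^{-1.2\sigma\ell}$. A union bound over at most $p^{\sigma\ell}$ functions proves (iii). ∎

### C. Proof of Lemma VII.1

We use Kneser's theorem for codes [17, Theorem 3.3]. It states that if $S,T$ are linear codes over a finite field and $S*T$ has full support, then
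$$\dim S*T\ge\dim S+\dim T-\kappa,\tag{9}$$
where $\kappa$ is the largest number of nonzero codes with disjoint supports whose direct sum is $S*T$.

Assume $F\ne\emptyset$, and write $d=d(\Gamma)$ and $q=p^m$. Identify $G/Z$ with $\mathbb F_q^2$ and $Z$ with $\mathbb F_q$. The commutator is then $\langle u,v\rangle=u_1v_2-u_2v_1$, which we apply to words coordinatewise. The group $[\Gamma,\Gamma]$ is the $\mathbb F_p$-span $U\le\mathbb F_q^F$ of the words $\langle v,v'\rangle$ with $v,v'\in V$.

Let $\mathbb K$ be a finite extension of $\mathbb F_q$ with more than $mn$ elements. The map $x\otimes c\mapsto(cx^{p^i})_{0\le i<m}$ is an algebra isomorphism $\mathbb F_q\otimes_{\mathbb F_p}\mathbb K\to\mathbb K^m$. Extension of scalars thus gives $\mathbb K$-spaces
$$\bar V\le(\mathbb K^2)^{m|F|},\qquad\bar U\le\mathbb K^{m|F|},$$
of dimensions $\log_p|V|$ and $\log_p|U|$, with $\langle\bar V,\bar V\rangle\subseteq\bar U$. Taking the subspace supported on a subset of $F$ commutes with extension of scalars. Hence $\bar U$ has distance at least $d$.

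By the definition of $F$, the form is nonzero on $\bar V$ in each of the $m|F|$ coordinates. So each coordinate projection of $\bar V$ is all of $\mathbb K^2$. Since $|\mathbb K|>mn$, the space $\bar V$ is not a union of $m|F|$ proper subspaces. Some $v_0\in\bar V$ is therefore nonzero in every coordinate. Put
$$S=\{\langle v,v_0\rangle:v\in\bar V\},\qquad T=\{t\in\mathbb K^{m|F|}:t*v_0\in\bar V\}.$$

The kernel of $v\mapsto\langle v,v_0\rangle$ on $\bar V$ is $\{t*v_0:t\in T\}$, so $\dim S+\dim T=\dim\bar V$. The identity $t*\langle v,v_0\rangle=\langle v,t*v_0\rangle$ gives $S*T\subseteq\bar U$.

The code $S$ has full support and $T$ contains the all-one word, so $S*T$ has full support. Its distance is at least $d$, so $\kappa\le mn/d$. Now (9) gives $\dim\bar U\ge\dim\bar V-mn/d$. Multiplying by $\log p$ proves the lemma. ∎
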